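\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textit{(\roman*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\CPSH}{\operatorname{CPSH}}
\newcommand{\Trop}{\operatorname{Trop}}
\newcommand{\supp}{\operatorname{supp}}

\title[Tropical varieties and the Calabi--Yau theorem]{A characterization of the tropical varieties that satisfy the Calabi--Yau theorem}
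\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Monge--Amp\`ere equation for locally convex potentials on a compact K\"ahler tropical variety of dimension $d$. We show that it is solvable for all compactly supported measures if and only if the variety is locally, up to real linear isomorphism, a product of $\R^{d-1}$ and a matroidal curve. This proves a conjecture of Amini, Piquerez and Wu. On all other tropical varieties, the measures without a solution are weakly dense. This applies to every tropicalization of a Calabi--Yau variety of dimension at least two.
\end{abstract}

\keywords{Tropical varieties, Monge--Amp\`ere equations, orthogonality property}
\subjclass{Primary 14T10; Secondary 32W20, 52A41, 14G22}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A compact tropical variety $X$ of dimension $d$ consists of a dense open part $X_o$ and of a boundary at infinity, which may be empty. Near a point $x\in X_o$, it is modelled on a balanced fan $\Sigma_x$ with positive weights, the \emph{star} of $X$ at $x$. The affine functions near $x$ are those that come from the vector space spanned by $\Sigma_x$. A continuous function is \emph{locally convex} if near every point it has an affine minorant that touches it at that point.

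Amini, Piquerez and Wu \cite{APW} have built a pluripotential theory on this notion. A parallel theory for polyhedral subsets of $\R^n$ is due to Botero, Mazzon and Pille-Schneider \cite{BMP}. A \emph{K\"ahler form} $\theta$ on $X$ is given by strictly convex, piecewise smooth local potentials $h$. The continuous functions $\varphi$ for which every $h+\varphi$ is locally convex form a set $\CPSH_\theta(X)$. Tropical intersection theory attaches to such a $\varphi$ a positive measure $\MA_\theta(\varphi)$ of mass $V=\deg(\theta^d)$. We call a probability measure $\mu$ with compact support in $X_o$ \emph{solvable} if
\begin{equation}\label{eq:MA}
\MA_\theta(\varphi)=V\mu
\end{equation}
for some $\varphi\in\CPSH_\theta(X)$. The variational method of \cite{BBGZ,BFJ} solves \eqref{eq:MA} when $(X,\theta)$ has the \emph{orthogonality property}
\[
\int_X\bigl(f-P_\theta(f)\bigr)\MA_\theta\bigl(P_\theta(f)\bigr)=0\qquad(f\in C^0(X)),
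\]
where $P_\theta(f)$ is the largest element of $\CPSH_\theta(X)$ below $f$.

The complex and the non-archimedean versions of \eqref{eq:MA} were solved by Yau \cite{Yau} and by Boucksom, Favre and Jonsson \cite{BFJ}. The tropical equation behaves differently. It is solved in \cite{BMP} on a class of curves, and orthogonality is shown there to fail in some examples. By \cite[Theorem~D]{APW}, all measures are solvable if $X_o$ is locally a product of $\R^{d-1}$ and a matroidal curve. By \cite[Theorem~C]{APW}, some measure is not solvable if $d\ge2$ and the stars of the faces of codimension two satisfy a genericity condition. Amini, Piquerez and Wu conjecture that their sufficient condition is also necessary \cite[\S1.2]{APW}. The problem of determining where orthogonality holds is also raised in \cite[\S1.3]{BMP}.

For $k\ge2$, let $C_k\subset\R^k/\R(1,\dots,1)$ be the union of the $k$ coordinate rays with weight one. These are the matroidal fans of dimension one. We call a fan a \emph{book with $k$ pages} if a real linear isomorphism carries its support to that of $\R^{d-1}\times C_k$. Our main result proves the conjecture.

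\begin{theointro}\label{thm:A}
Let $X$ be a connected compact tropical variety of dimension $d\ge1$ with a K\"ahler form $\theta$. The following conditions are equivalent.
\begin{enumerate}
\item\label{A1} Every probability measure with compact support in $X_o$ is solvable.
\item\label{A2} Every probability measure with finite support in $X_o$ is solvable.
\item\label{A3} For every $x\in X_o$, the star $\Sigma_x$ is a book.
\item\label{A4} The pair $(X,\theta)$ has the orthogonality property.
\end{enumerate}
\end{theointro}

In particular, the validity of the Calabi--Yau theorem is a local property of $X$ and does not depend on $\theta$. Equation \eqref{eq:MA} is invariant under real linear changes of charts, so the product structure in the conjecture has to be understood over $\R$ (see Remark~\ref{rem:lattice}). The new implication is \ref{A2}$\Rightarrow$\ref{A3}. We deduce \ref{A3}$\Rightarrow$\ref{A4} from the matroidal case treated in \cite{APW}, and \ref{A4}$\Rightarrow$\ref{A1} is proved there.

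When the conditions fail, they fail for a dense set of measures. We call a measure \emph{smooth} if it has a smooth density with compact support in the interiors of the maximal faces.

\begin{theointro}\label{thm:B}
Suppose that some star $\Sigma_x$ is not a book. Then every probability measure on $X$ is a weak limit of non-solvable measures with finite support, and also of non-solvable smooth measures. If $X=X_o$, then the solvable measures are nowhere dense.
\end{theointro}

We now describe the proofs. It was observed in \cite{APW} that the equation is obstructed by convex functions which have positive mass at a point without being strictly convex there. Accordingly, an \emph{obstruction} on a fan $\Sigma$ is a conical, piecewise linear, locally convex function $g\ge0$ which has positive Monge--Amp\`ere mass and vanishes at some non-zero vectors $v_1,\dots,v_r\in\Sigma$ with sum zero. We insert $g$ into a global potential and move its atom from the origin to the points $v_i$. Jensen's inequality and the Cauchy--Schwarz inequality then show that no measure near the resulting one is solvable.

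The main task is therefore to find an obstruction without any hypothesis of genericity, smoothness or irreducibility.

\begin{theointro}\label{thm:C}
If a balanced fan with positive weights is not a book, then one of its stars carries an obstruction.
\end{theointro}

The proof is by induction on the dimension, and the critical dimension is two. There we show that, on a fan without obstructions, all generic non-zero hyperplane sections have the same number of rays. This number jumps when the hyperplane crosses a singular ray, unless the fan contains the opposite ray. In that case a second obstruction forces the fan to be a book.

Tropical Monge--Amp\`ere equations are of interest for the metric SYZ conjecture, where they are posed on tropicalizations of Calabi--Yau varieties \cite[\S1.3]{APW}. It is proposed in \cite[\S1.5]{BMP} to characterize the families whose tropicalizations have the orthogonality property. For K\"ahler forms, there are none in dimension $d\ge2$. Indeed, we show in Corollary~\ref{cor:trop} that orthogonality on $\Trop(Y)$ forces $Y$ to be the product of a curve and a torus.

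The paper is organized as follows. Section~\ref{sec:MA} sets up the Monge--Amp\`ere operator and states the results of \cite{APW} that we use. In Section~\ref{sec:fans}, we construct obstructions and prove Theorem~\ref{thm:C}. In Section~\ref{sec:nonsolv}, we turn an obstruction into non-solvable measures and prove Theorem~\ref{thm:B}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:A} and the applications.

\section*{Notation and conventions}

The letter $N$ denotes a finite dimensional real vector space. Polyhedra need not be rational, and PL stands for continuous and piecewise affine. A function is \emph{conical} if it is positively homogeneous of degree one. A finite set of rays is \emph{positively dependent} if its generators satisfy a non-trivial linear relation with non-negative coefficients. Tropical varieties are connected and of pure dimension $d\ge1$. The supremum norm of a function $f$ is written $\|f\|$.

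\section{Convex functions and Monge--Amp\`ere measures}\label{sec:MA}

\subsection{The local situation}

Choose a Euclidean metric on $N$. A \emph{cycle} of dimension $k$ is a polyhedral complex of pure dimension $k$ with real weights $m_\sigma$ on its maximal faces, such that $\sum_{\sigma\supset\tau}m_\sigma n_{\sigma/\tau}=0$ for every face $\tau$ of dimension $k-1$. Here $n_{\sigma/\tau}$ is the unit normal vector pointing into $\sigma$. Cycles are taken up to subdivision. If $u$ is PL and affine on the faces of a cycle $Z$, then the weights
\begin{equation}\label{eq:corner}
m_\tau=\sum_{\sigma\supset\tau}m_\sigma\,\frac{\partial u|_\sigma}{\partial n_{\sigma/\tau}}
\end{equation}
define a cycle $u\cdot Z$ of dimension $k-1$. The operation is local and bilinear, it vanishes for affine $u$, and $u\cdot v\cdot Z=v\cdot u\cdot Z$.

If $m_\sigma$ is read as a multiple of a unit $k$-vector tangent to $\sigma$, then the construction is independent of the metric and commutes with linear isomorphisms. For rational data it is the product of Allermann and Rau \cite{AR}. We refer to \cite{BBS,Mih} for the case of real polyhedra.

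By a \emph{fan} we mean a non-zero cycle $\Sigma$ that consists of finitely many cones and has strictly positive weights. We use the same letter for its support and always take $N$ to be its linear span. The \emph{star} $\Sigma_v$ at $v\in\Sigma$ is the fan that agrees with $\Sigma-v$ near the origin. Thus $\Sigma_0=\Sigma$, and a star of a star of $\Sigma$ is a star of $\Sigma$. In the rest of this subsection, $U$ is an open subset of a fan $\Sigma$ of dimension $d$.

\begin{defi}
A continuous function $u\colon U\to\R$ is \emph{locally convex} if for every $x\in U$ there is an affine function $\ell$ on $N$ with $u(x)=\ell(x)$ and $u\ge\ell$ near $x$. It is \emph{strictly convex at $x$} if $\ell$ can be chosen with $u>\ell$ on a punctured neighborhood of $x$.
\end{defi}

Sums and maxima of locally convex functions are locally convex. For PL functions $u_1,\dots,u_d$ on $U$, we view $u_1\cdots u_d\cdot\Sigma$ as an atomic measure $\MA(u_1,\dots,u_d)$, and we put $\MA(u)=\MA(u,\dots,u)$. If $Z$ has non-negative weights and $u$ is locally convex, then $u\cdot Z$ has non-negative weights: in \eqref{eq:corner}, subtract from $u$ an affine minorant touching it at an interior point of $\tau$. Hence $\MA(u_1,\dots,u_d)\ge0$ for locally convex $u_i$.

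We recall the Chern--Levine--Nirenberg estimate in this setting.

\begin{lem}\label{lem:CLN}
Let $K\subset U$ be compact.
\begin{enumerate}
\item\label{CLN1} There is a constant $C$ with $\MA(u_1,\dots,u_d)(K)\le C\|u_1\|\cdots\|u_d\|$ for all bounded, locally convex PL functions $u_i$ on $U$.
\item\label{CLN2} If locally convex PL functions $u_j$ converge locally uniformly to $u$, then the measures $\MA(u_j)$ converge weakly to a measure that depends only on $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be a PL function on $N$ whose restriction to $\Sigma$ has compact support in $U$. Write $\chi=\chi'-\chi''$ with convex PL functions $\chi',\chi''$. The symmetry of the Laplacian on the weighted graph $u_2\cdots u_d\cdot\Sigma$ gives, for every PL function $f$ on $U$,
\begin{multline*}
\Bigl|\int\chi\MA(f,u_2,\dots,u_d)\Bigr|=\Bigl|\int f\MA(\chi,u_2,\dots,u_d)\Bigr|\\
\le\sup_{\supp\chi}|f|\cdot\MA(\chi'+\chi'',u_2,\dots,u_d)(\supp\chi).
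\end{multline*}
Taking $\chi\ge0$ with $\chi=1$ on $K$, and repeating this for each of the $d$ arguments, we get \ref{CLN1}. Taking $f=u_j-u_{j'}$ in a telescoping sum and using \ref{CLN1}, we get \ref{CLN2}.
\end{proof}

We call a locally convex function $u$ \emph{approximable} if it is locally a limit as in \ref{CLN2}, and we write $\MA(u)$ for the limit measure. For PL functions this agrees with the previous definition.

\begin{lem}\label{lem:Jensen}
Let $v_1,\dots,v_r\in\Sigma$ be non-zero vectors with sum zero, and suppose that $U$ contains the segments $[0,v_i]$. Then every locally convex function $u$ on $U$ satisfies
\[
\frac1r\sum_{i=1}^ru(v_i)\ge u(0).
\]
The inequality is strict if $u$ is strictly convex at $0$.
\end{lem}

\begin{proof}
Affine functions give equality, so we may assume that $u(0)=0$ and $u\ge0$ near $0$. The restriction of $u$ to $[0,v_i]$ is continuous and has a local supporting line at every point, hence it is convex. It follows that $u(v_i)\ge0$, and that $u(v_i)>0$ if $u>0$ on a punctured neighborhood of $0$.
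\end{proof}

\subsection{The global situation}\label{sub:global}

Let $X$ be a compact tropical variety with a K\"ahler form $\theta$ in the sense of \cite{APW}. A point $x\in X_o$ has a neighborhood identified with a neighborhood of $0$ in the rational fan $\Sigma_x$. A point of $X\setminus X_o$ has a neighborhood $U\times(R_0,\infty]^r$, in which it belongs to $U\times\{\infty\}^r$. Here $r\ge1$, and $U$ is open in a fan of dimension $d-r$.

A function $\varphi\in\CPSH_\theta(X)$ is \emph{$\theta$-PL} if the functions $h+\varphi$ are affine on the faces of some polyhedral structure on $X$. In this case $\MA_\theta(\varphi)$ has finite support in $X_o$, and it is given in the charts by $\MA(h+\varphi)$. We use the following results of \cite[Theorems A and D, \S1.1, \S1.2]{APW}.

\begin{thm}[Amini--Piquerez--Wu]\label{thm:APW}
Let $(X,\theta)$ be as above.
\begin{enumerate}
\item\label{F1} The $\theta$-PL functions are dense in $\CPSH_\theta(X)$ for uniform convergence, and $\MA_\theta$ is the weakly continuous extension of the operator on $\theta$-PL functions.
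\item\label{F2} The functions in $\CPSH_\theta(X)$ are uniformly Lipschitz on every compact subset of $X_o$.
\item\label{F3} For $f\in C^0(X)$, there is a largest function $P_\theta(f)\le f$ in $\CPSH_\theta(X)$. If the orthogonality property holds, then every probability measure with compact support in $X_o$ is solvable.
\item\label{F4} The orthogonality property holds if $X_o$ is locally isomorphic, as a tropical variety, to fans $\R^{d-1}\times C_k$.
\end{enumerate}
\end{thm}

By \ref{F1}, the local potentials $h+\varphi$ of any $\varphi\in\CPSH_\theta(X)$ are approximable, and $\MA_\theta(\varphi)=\MA(h+\varphi)$ in the charts of $X_o$.

\section{Obstructions on fans}\label{sec:fans}

In this section, $\Sigma$ is a fan of dimension $d\ge1$ with linear span $N$.

\subsection{Books and obstructions}

A book is the union of $k$ half-spaces, its \emph{pages}, glued along a linear space of dimension $d-1$, its \emph{spine}. The rays of $C_k$ satisfy only one linear relation. Hence the balancing condition determines the weights of a book up to a common factor. A book with two pages is a vector space. If $k\ge3$, then the linear spans of two different pages meet exactly in the spine.

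\begin{defi}\label{def:obs}
An \emph{obstruction} on $\Sigma$ is a conical, locally convex PL function $g\ge0$ such that $\MA(g)(\{0\})>0$ and such that $g$ vanishes on a positively dependent set of rays of $\Sigma$.
\end{defi}

Here a ray of $\Sigma$ means any ray contained in its support. The last condition says that $g$ vanishes at non-zero vectors $v_1,\dots,v_r\in\Sigma$ with sum zero. Note that $g\ge0$ already gives the local convexity of $g$ at the origin.

\begin{lem}\label{lem:obs}
The fan $\Sigma$ carries an obstruction in each of the following cases.
\begin{enumerate}
\item\label{obs1} There is a linear map $\pi\colon N\to N'$ which is injective on the span of a maximal cone and vanishes on a positively dependent set of rays of $\Sigma$.
\item\label{obs2} We have $d\ge2$, and $\Sigma\setminus\{0\}$ is disconnected.
\item\label{obs3} We have $\Sigma=\R\times\Sigma'$, where $\Sigma'$ carries an obstruction.
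\end{enumerate}
\end{lem}

\begin{proof}
For \ref{obs1}, choose a polyhedral norm $|\cdot|$ on $N'$ and put $g(v)=|\pi(v)|$. Only the positivity of the mass needs proof. Let $y$ be an interior point of the given cone, and let $g_t(v)=g(v-ty)$ for $t>0$. Near $ty$, the fan is a vector space and $g_t$ is a translate of a fixed norm on it. Thus $\MA(g_t)$ has an atom at $ty$ whose mass $c>0$ does not depend on $t$. As $t\to0$, the functions $g_t$ converge uniformly to $g$. Lemma~\ref{lem:CLN} gives $\MA(g)(\{0\})\ge c$.

For \ref{obs2}, write $\Sigma=\Sigma_1\cup\Sigma_2$ as a union of two non-zero subcomplexes meeting only at $0$. Both are balanced because $d\ge2$. Let $g$ be a polyhedral norm on $\Sigma_1$ and zero on $\Sigma_2$. Its mass is positive by the argument for \ref{obs1}. If a hyperplane $\{\ell=0\}$ cuts the interior of a maximal cone of $\Sigma_2$, then $\max(\ell,0)\cdot\Sigma_2$ is a fan of dimension $d-1$. By repeating this, we find a fan of dimension one inside $\Sigma_2$. Its rays are positively dependent.

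For \ref{obs3}, let $g'$ be an obstruction on $\Sigma'$ and put $g(t,v)=|t|+g'(v)$. All terms in the multilinear expansion of $\MA(g)$ are non-negative, and $|t|\cdot\Sigma=2\,(\{0\}\times\Sigma')$. Hence $\MA(g)(\{0\})\ge2d\MA(g')(\{0\})>0$.
\end{proof}

\begin{ex}
The standard tropical plane in $\R^3$ consists of the cones spanned by two of the vectors $e_1,e_2,e_3,-e_1-e_2-e_3$. It contains the line $\R(e_1+e_2)$, so $\max(|x_1-x_2|,|x_3|)$ is an obstruction. On $C_3\times C_3$, the function $(v,v')\mapsto|v-v'|$ is an obstruction, since it vanishes on the diagonal.
\end{ex}

\begin{lem}\label{lem:circuit}
Suppose that $k$ rays satisfy a linear relation with strictly positive coefficients, and that no proper subset of them is positively dependent. Then they span a space of dimension $k-1$.
\end{lem}

\begin{proof}
Otherwise there is a second, independent relation. A suitable combination of the two is non-zero, has non-negative coefficients, and has a vanishing coefficient.
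\end{proof}

We also need to describe sets that are locally books. Let $\Omega$ be $N$ or $N\setminus\{0\}$. Let $Y$ be the intersection of $\Omega$ with the support of a finite cycle of dimension $d$ with positive weights, and suppose that the star of $Y$ at each of its points is a book. We call a point \emph{singular} if this book has at least three pages. The connected components of the set of non-singular points are called \emph{sheets}.

\begin{lem}\label{lem:sheets}
Every component of the singular set of $Y$ is a component of $L\cap\Omega$ for an affine space $L$ of dimension $d-1$. Every sheet $F$ spans an affine space $P$ of dimension $d$. It is a component of the set obtained from $P\cap\Omega$ by removing the singular components contained in $P$.
\end{lem}

\begin{proof}
The singular set is closed in $\Omega$, and it agrees locally with an affine space of dimension $d-1$. A component of it therefore lies in one such space $L$, and it is open and closed in $L\cap\Omega$.

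In the same way, $F$ is an open subset of an affine space $P$ of dimension $d$. A boundary point $y$ of $F$ in $P\cap\Omega$ belongs to $Y$ and must be singular. Near $y$, the sheet $F$ contains an open page. Hence $P$ contains the spine at $y$, and so it contains the whole singular component of $y$. This shows that $F$ is open and closed in the stated set.
\end{proof}

\subsection{The classification}

We first treat the critical case of dimension two.

\begin{prop}\label{prop:dim2}
Let $d=2$. Suppose that $\Sigma$ carries no obstruction and that $\Sigma_v$ is a book for all $v\neq0$. Then $\Sigma$ is a book.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:obs}\ref{obs2}, the set $Y=\Sigma\setminus\{0\}$ is connected. By Lemma~\ref{lem:sheets}, its singular components are rays and its sheets are planar sectors. If there is no singular ray, then $\Sigma$ is a plane. We may therefore fix a singular ray $\rho$, with $k\ge3$ pages. By connectedness, every sheet has a singular ray in its closure.

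Suppose first that $-\rho\subset\Sigma$. We apply Lemma~\ref{lem:obs}\ref{obs1} to the projection $N\to N/\R\rho$. It follows that the plane of every sheet contains $\R\rho$. Along a singular ray, the planes of two pages meet exactly in the line spanned by that ray. Hence all singular rays lie in $\R\rho$. No sheet is a plane with only $\rho$ removed, since no two pages at $\rho$ are coplanar. So all sheets are half-planes bounded by $\R\rho$. Then $\Sigma$ equals its star at a point of $\rho$, which is a book.

From now on we assume $-\rho\not\subset\Sigma$ and derive a contradiction. Call a linear function $\ell$ on $N$ \emph{generic} if it vanishes on no singular ray. Then $\ell$ does not vanish identically on any sheet. The section $\Sigma\cap\{\ell=0\}$ thus consists of finitely many rays, each lying inside a sheet. Let $n(\ell)$ be their number. We claim that
\begin{equation}\label{eq:count}
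n(\ell)=\dim N\qquad\text{for every generic $\ell$ with $n(\ell)>0$.}
\end{equation}
The section is the support of the cycle $\max(\ell,0)\cdot\Sigma$, so its rays satisfy a strictly positive relation.

\smallskip
\emph{Step 1: The section spans a space of dimension $n(\ell)-1$.}
Let $\tau$ be one of its rays. On the plane of the sheet containing $\tau$, choose a linear function $a$ which is positive on $\tau$. For small $\varepsilon>0$, the sector $S=\{a>0,\ |\ell|\le2\varepsilon a\}$ of this plane lies in the sheet. Define
\[
g=\max\Bigl(0,\ \ell,\ \frac{\ell+\varepsilon a}{2}\Bigr)\ \text{ on }S,\qquad g=\max(0,\ell)\ \text{ on }\Sigma\setminus S.
\]
The two formulas agree on the part of $S$ where $|\ell|\ge\varepsilon a$. Hence $g$ is a non-negative, conical, locally convex PL function. The cycle $g\cdot\Sigma$ has non-negative weights. Its weight on the ray $\{\ell=\varepsilon a\}$ of $S$ is positive, and $g$ is positive on this ray. Formula \eqref{eq:corner} at the origin gives $\MA(g)(\{0\})>0$.

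The function $g$ vanishes on all rays of the section other than $\tau$. Since $g$ is not an obstruction, these rays are not positively dependent. As $\tau$ was arbitrary, Lemma~\ref{lem:circuit} applies.

\smallskip
\emph{Step 2: The section spans the hyperplane $\{\ell=0\}$.}
Let $\ell'$ be a linear function vanishing on the section. By Lemma~\ref{lem:obs}\ref{obs1}, the map $(\ell,\ell')\colon N\to\R^2$ is not injective on the plane of any sheet. So $\ell'=c_F\ell$ on each sheet $F$, for a constant $c_F$. Two sheets adjacent to the same singular ray have the same constant, because $\ell$ does not vanish on that ray. Since $Y$ is connected and spans $N$, the function $\ell'$ is a multiple of $\ell$. Together with Step~1, this proves \eqref{eq:count}.

\smallskip
\emph{Step 3: The number $n(\ell)$ jumps at $\rho$.}
The star at $\rho$ is a book with $k$ pages. Hence there is a linear function $\ell_0$ which vanishes on $\rho$, is positive on one open page and is negative on the other $k-1$ open pages. These sign conditions are open among the linear functions vanishing on $\rho$. No other singular ray lies in $\R\rho$, since $-\rho\not\subset\Sigma$. We may therefore assume that $\ell_0$ vanishes on no other singular ray. Then $\ell_0$ does not vanish identically on any sheet.

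Let $b$ be a linear function which is positive on $\rho$. For small $\delta>0$, the functions $\ell_\pm=\ell_0\pm\delta b$ are generic. Apart from $\rho$, the zero set of $\ell_0$ in $\Sigma$ consists of $n_0\ge0$ rays lying inside sheets. Each of them gives one nearby zero ray of $\ell_+$ and one of $\ell_-$. All further zero rays lie near $\rho$. There $\ell_+$ has one zero ray in each negative page, and $\ell_-$ has one in the positive page. Thus
\[
n(\ell_+)=n_0+k-1,\qquad n(\ell_-)=n_0+1.
\]
As $k\ge3$, this contradicts \eqref{eq:count}.
\end{proof}

The next statement is Theorem~\ref{thm:C}.

\begin{thm}\label{thm:fans}
If no star of $\Sigma$ carries an obstruction, then $\Sigma$ is a book.
\end{thm}

\begin{proof}
We use induction on $d$. Let $d=1$, and let $k$ be the number of rays. If a proper subset of the rays were positively dependent, then the function with slope $0$ on this subset and slope $1$ on the other rays would be an obstruction. By Lemma~\ref{lem:circuit}, we get $\dim N=k-1$. By the balancing condition, the rays have generators with sum zero. Sending these to the standard generators of $C_k$ defines the required isomorphism.

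Let $d\ge2$ and $0\ne v\in\Sigma$. The star $\Sigma_v$ is invariant under $\R v$, so it has the form $\R\times\Sigma'$. For every star $\Sigma'_w$, the fan $\R\times\Sigma'_w$ is a star of $\Sigma$. By Lemma~\ref{lem:obs}\ref{obs3} and the induction hypothesis, $\Sigma'$ is a book. Hence so is $\Sigma_v$. For $d=2$, we conclude by Proposition~\ref{prop:dim2}.

Let $d\ge3$. The set $Y=\Sigma\setminus\{0\}$ is connected by Lemma~\ref{lem:obs}\ref{obs2}. By Lemma~\ref{lem:sheets}, its singular components are pairwise disjoint sets $L\setminus\{0\}$, where $L$ is a linear space of dimension $d-1\ge2$. Two hyperplanes in a vector space of dimension $d\ge3$ have a non-zero vector in common. Therefore the span of a sheet contains at most one of the spaces $L$. Every sheet is thus a punctured vector space or an open half-space bounded by some $L$.

If $Y$ has no singular point, then $\Sigma$ is a vector space. Otherwise, the union of one set $L\setminus\{0\}$ with the adjacent half-spaces is open and closed in $Y$, hence equal to $Y$. Then $\Sigma$ equals its star at a non-zero point of $L$, which is a book.
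\end{proof}

\section{Measures without a solution}\label{sec:nonsolv}

In this section, $X$ is a compact tropical variety of dimension $d$ with a K\"ahler form $\theta$, and $V=\deg(\theta^d)$.

\subsection{The Cauchy--Schwarz inequality}

For $\varphi,\psi\in\CPSH_\theta(X)$, we put
\[
I(\varphi,\psi)=\int_X(\varphi-\psi)\bigl(\MA_\theta(\psi)-\MA_\theta(\varphi)\bigr).
\]
The following estimate is a form of the inequality behind the uniqueness proofs in \cite{Blo,BFJ,APW}.

\begin{lem}\label{lem:CS}
For $\varphi,\psi,\chi\in\CPSH_\theta(X)$, we have $I(\varphi,\psi)\ge0$ and
\[
\Bigl|\int_X(\chi-\varphi)\bigl(\MA_\theta(\psi)-\MA_\theta(\varphi)\bigr)\Bigr|^2\le2dV\,\|\chi-\varphi\|\,I(\varphi,\psi).
\]
\end{lem}

\begin{proof}
By Theorem~\ref{thm:APW}\ref{F1}, we may assume that the three functions are $\theta$-PL. Their differences are bounded PL functions on $X_o$. For $0\le j\le d-1$, the local cycles $(h+\varphi)^j\cdot(h+\psi)^{d-1-j}\cdot X_o$ glue to a graph $Z_j$ with finitely many edges and positive weights. Parametrize each edge so that its velocity is its weight vector. For bounded PL functions $f$ and $g$, set
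\[
E(f,g)=\sum_j\int_{Z_j}f'g'\,ds=-\sum_j\int f\,(g\cdot Z_j).
\]
The second equality is integration by parts. There are no terms at infinity, since $g$ is eventually constant on the unbounded edges. The form $E$ is symmetric and positive semidefinite. We have
\[
\int f\bigl(\MA_\theta(\psi)-\MA_\theta(\varphi)\bigr)=E(f,\varphi-\psi),
\]
and in particular $I(\varphi,\psi)=E(\varphi-\psi,\varphi-\psi)\ge0$.

The same integration by parts with $f=1$ shows that all mixed Monge--Amp\`ere measures of $\theta$-PL functions have mass $V$. For $f=\chi-\varphi$, the measure $f\cdot Z_j$ is a difference of two of them. Hence $E(f,f)\le2dV\|f\|$, and the claim follows from the Cauchy--Schwarz inequality for $E$.
\end{proof}

\subsection{Moving an atom}

\begin{prop}\label{prop:nonsolv}
Suppose that $\Sigma_x$ carries an obstruction for some $x\in X_o$, and let $\psi\in\CPSH_\theta(X)$. Then every weak neighborhood of $V^{-1}\MA_\theta(\psi)$ contains a probability measure $\mu$ with finite support in $X_o$ and with the following property. If probability measures $\mu_j$ converge weakly to $\mu$ and have their supports in a fixed compact subset of $X_o$, then $\mu_j$ is not solvable for large $j$.
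\end{prop}

\begin{proof}
We first insert the obstruction $g$ into a global potential. Let $0<\eta<1$ and $\psi'=(1-\eta)\psi$, and let $h$ be a potential of $\theta$ near $x$. The function $u=h+\psi'=(1-\eta)(h+\psi)+\eta h$ is strictly convex at $x$. We identify $x$ with $0\in\Sigma_x$ and change $h$ by an affine function. Then $u(0)=0$ and $u>0$ on $D\setminus\{0\}$, where $D$ is the intersection of $\Sigma_x$ with a small closed polyhedral ball.

Choose $0<c<\eta$ with $u\ge c$ on $\partial D$. By Theorem~\ref{thm:APW}\ref{F1}, there is a $\theta$-PL function $\varphi_0$ with $\|\varphi_0-\psi'\|<c/4$. After multiplying $g$ by a positive constant, we have $g<c/4$ on $D$. The function
\[
u_1=\max(h+\varphi_0,\ g+c/2)
\]
equals $h+\varphi_0$ near $\partial D$ and equals $g+c/2$ near $0$. So we obtain $\varphi\in\CPSH_\theta(X)$ by putting $\varphi=u_1-h$ on $D$ and $\varphi=\varphi_0$ elsewhere. Since $u\ge0$ on $D$, we have $\|\varphi-\psi'\|\le c$. The potentials of $\varphi$ are PL. Hence $\MA_\theta(\varphi)$ has finite support in $X_o$, and it has an atom of mass $m=\MA(g)(\{0\})>0$ at $x$.

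Let $v_1,\dots,v_r$ be non-zero vectors of $\Sigma_x$ with sum zero and $g(v_i)=0$. We shrink them by a common factor, so that $u_1=g+c/2$ near the segments $[0,v_i]$. Put
\[
\sigma=\frac1r\sum_{i=1}^r\delta_{v_i}-\delta_0,\qquad V\mu=\MA_\theta(\varphi)+m\sigma.
\]
Then $\mu$ is a probability measure with finite support. Since $m\le V$, it lies in the given neighborhood if $\eta$ and the $v_i$ are small enough. By construction, we have
\begin{equation}\label{eq:flat}
\sigma(h+\varphi)=0.
\end{equation}

Let $\mu_j$ be as in the statement. We argue by contradiction and assume, after passing to a subsequence, that $V\mu_j=\MA_\theta(\psi_j)$ for all $j$. We normalize by $\psi_j(x)=0$. Then
\[
I(\varphi,\psi_j)=V\int(\varphi-\psi_j)\,d(\mu_j-\mu)+m\,\sigma(\varphi-\psi_j).
\]
Let $K\subset X_o$ be a connected compact polyhedral set containing $x$ and all supports. By Theorem~\ref{thm:APW}\ref{F2}, the $\psi_j$ form a relatively compact subset of $C^0(K)$. So the first term tends to zero. By \eqref{eq:flat}, the second term equals $-m\,\sigma(h+\psi_j)$, which is at most zero by Lemma~\ref{lem:Jensen}. As $I\ge0$, we obtain $I(\varphi,\psi_j)\to0$.

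Lemma~\ref{lem:CS} with $\chi=0$ now gives
\[
m\,\sigma(\varphi)=\lim_{j\to\infty}\int\varphi\,\bigl(V\mu_j-\MA_\theta(\varphi)\bigr)=0.
\]
On the other hand, $h$ is strictly convex at $x$. Hence \eqref{eq:flat} and Lemma~\ref{lem:Jensen} give $\sigma(\varphi)=-\sigma(h)<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The stars of $\Sigma_x$ are the stars of $X$ at points near $x$. By Theorem~\ref{thm:fans}, some star of $X$ carries an obstruction.

Let $\mathcal M$ be either the set of probability measures with finite support in $X_o$ or the set of smooth probability measures. In both cases, $\mathcal M$ is weakly dense among the probability measures on $X$. It suffices to approximate a solvable $\nu\in\mathcal M$ by non-solvable elements of $\mathcal M$. Proposition~\ref{prop:nonsolv} provides measures $\mu$ arbitrarily close to $\nu$. Each such $\mu$ is the limit of a sequence in $\mathcal M$ with supports in a fixed compact subset of $X_o$, and almost all terms of this sequence are non-solvable.

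If $X=X_o$, then the condition on the supports is empty. So every solvable measure is a limit of interior points of the set of non-solvable measures. This proves the last claim.
\end{proof}

\section{The characterization theorem}\label{sec:main}

We keep the setting of Section~\ref{sec:nonsolv}. We first extend Theorem~\ref{thm:APW}\ref{F4} to arbitrary books. Then we prove Theorem~\ref{thm:A} and apply it to smooth tropical varieties and to tropicalizations.

\subsection{Orthogonality on books}

\begin{lem}\label{lem:local}
Let $u$ be an approximable function on an open subset of a book. If $u$ is not strictly convex at any point, then $\MA(u)=0$.
\end{lem}

\begin{proof}
The claim is local, and all stars of a book are books. It is also invariant under real linear isomorphisms and under scaling of the weights. We may therefore work near the origin of $\R^{d-1}\times C_k$.

Let $\Gamma_k$ be the tropical curve with two vertices modelled on $C_k$ and joined by $k$ edges of length one. On $X'=(\R/\Z)^{d-1}\times\Gamma_k$, there is a K\"ahler form $\theta'$ with local potentials $h=y_1^2+\dots+y_{d-1}^2+s^2$, where $s$ is the distance to a vertex of $\Gamma_k$. Our neighborhood of the origin is a chart of $X'$.

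For small $\delta>0$ and much smaller $\varepsilon>0$, the function $\varphi=\max(h,\varepsilon u+\delta)-h$ has compact support in the chart. Its extension by zero lies in $\CPSH_{\theta'}(X')$. We have $h+\varphi=\varepsilon u+\delta$ near a compact neighborhood $D$ of the origin. Let $\beta\ge0$ be a continuous function with support in $D$ and $\beta(0)>0$, and put $\psi=P_{\theta'}(\varphi+\beta)$. Then $\psi\ge\varphi$, with equality outside the interior of $D$.

Suppose that $\psi\ne\varphi$. For small $t>0$, the function $\psi-\varphi+th$ attains its maximum $M$ over $D$ at an interior point $y$. Thus
\[
\varepsilon u+\delta\ge(h+\psi)+th-M
\]
near $y$, with equality at $y$. The right hand side is strictly convex at $y$. Hence so is $u$, contrary to our assumption.

We conclude that $\psi=\varphi$. By Theorem~\ref{thm:APW}\ref{F4} for $X'$, we have $\int\beta\MA_{\theta'}(\varphi)=0$. So $\MA(u)$ vanishes near the origin.
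\end{proof}

\begin{lem}\label{lem:boundary}
For every $\varphi\in\CPSH_\theta(X)$, the boundary $X\setminus X_o$ has measure zero for $\MA_\theta(\varphi)$.
\end{lem}

\begin{proof}
Consider a chart $U\times(R_0,\infty]^r$ as in \S\ref{sub:global} with $R_0>0$, on which $h$ is bounded. Let $U'$ be open and relatively compact in $U$. The boundary is a countable union of sets $U'\times\{\infty\}^r$, so it is enough to treat one of them.

Let $u=h+\varphi'$ for a $\theta$-PL function $\varphi'$, and let $L_1,\dots,L_r\ge2R_0$. The linear map $(y,t)\mapsto(y,L_1t_1,\dots,L_rt_r)$ multiplies all weights by $L_1\cdots L_r$. We pull $u$ back by this map and apply Lemma~\ref{lem:CLN}\ref{CLN1} on $U\times(1/2,3)^r$. This gives
\[
\MA(u)\Bigl(U'\times\prod_i[L_i,2L_i]\Bigr)\le\frac{C\|u\|^d}{L_1\cdots L_r}.
\]
The measure $\MA_\theta(\varphi')$ is carried by $X_o$. Summing over dyadic boxes, we see that its mass on the open set $U'\times(R,\infty]^r$ is at most $C\|u\|^d(2/R)^r$ for $R\ge2R_0$. This bound passes to $\varphi$ by Theorem~\ref{thm:APW}\ref{F1}. We conclude by letting $R\to\infty$.
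\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Clearly \ref{A1} implies \ref{A2}. By Theorem~\ref{thm:B}, \ref{A2} implies \ref{A3}. By Theorem~\ref{thm:APW}\ref{F3}, \ref{A4} implies \ref{A1}.

Assume \ref{A3}. Let $f\in C^0(X)$, $\varphi=P_\theta(f)$ and $W=X_o\cap\{\varphi<f\}$. Suppose that a local potential $u=h+\varphi$ is strictly convex at some $y\in W$, with affine minorant $\ell$. For small $\delta>0$, we can replace $u$ near $y$ by $\max(u,\ell+\delta)$. This yields a function in $\CPSH_\theta(X)$ which is still below $f$ and is larger than $\varphi$ at $y$, a contradiction. Hence $\MA_\theta(\varphi)(W)=0$ by Lemma~\ref{lem:local}. Together with Lemma~\ref{lem:boundary}, this proves \ref{A4}.
\end{proof}

\begin{rem}\label{rem:lattice}
Condition \ref{A3} cannot be strengthened to an isomorphism of lattices. The primitive vectors $(2,-1)$, $(-1,2)$, $(-1,-1)$ have sum zero and generate a subgroup of index three in $\Z^2$. Their rays form a book which is not isomorphic to $C_3$ over $\Z$. If we use this fan as the chart at both vertices of $\Gamma_3$, then neither the locally convex functions nor their Monge--Amp\`ere measures change.
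\end{rem}

\subsection{Smooth tropical varieties and tropicalizations}

The variety $X$ is called \emph{smooth} if its stars are Bergman fans of loopless matroids. In this case the distinction in Remark~\ref{rem:lattice} disappears.

\begin{cor}
Let $X$ be smooth. Then the conditions of Theorem~\ref{thm:A} hold if and only if each of its local matroids is a direct sum of matroids of rank one and of at most one matroid of rank two.
\end{cor}

\begin{proof}
The Bergman fan of a matroid of rank $d+1$ with $c$ connected components is the product of $\R^{c-1}$ with the Bergman fans of the components, and its lineality space has dimension $c-1$ \cite[\S2]{FR}. A book has a lineality space of dimension at least $d-1$. So the Bergman fan is a book only if $c\ge d$, which is the stated condition. Conversely, the Bergman fan of a matroid of rank two is some $C_k$.
\end{proof}

\begin{cor}\label{cor:trop}
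Let $Y$ be an integral closed subvariety of dimension $d\ge2$ of a torus $T$ over an algebraically closed, complete non-archimedean field. Let $X$ be a compact tropical variety with $X_o=\Trop(Y)$, and let $\theta$ be a K\"ahler form on $X$. If the conditions of Theorem~\ref{thm:A} hold, then $Y$ is isomorphic to the product of $\mathbb G_m^{d-1}$ and a curve.

In particular, they fail whenever $Y$ is birational to a variety which is not uniruled, for example to a smooth projective Calabi--Yau variety in characteristic zero.
\end{cor}

\begin{proof}
The set $\Trop(Y)$ is connected and is the support of a finite rational cycle of dimension $d$ in the real cocharacter space $N$ of $T$ \cite[\S3.3]{MS}. We apply Lemma~\ref{lem:sheets} with $\Omega=N$. The singular components are pairwise disjoint affine spaces of dimension $d-1$. Those lying in the span of one sheet are disjoint hyperplanes of this span, hence parallel. So every sheet is a slab, a half-space or an affine space. By connectedness, all singular components are parallel. It follows that $\Trop(Y)$ is invariant under a rational linear space $L\subset N$ of dimension $d-1$. This remains true if there is no singular point, as $\Trop(Y)$ is then an affine space.

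Let $T_L\subset T$ be the corresponding subtorus, and let $Y'$ be the closure of the image of $Y$ in $T/T_L$. Then $\Trop(Y')=\Trop(Y)/L$ by \cite[\S3.2]{MS}, so $Y'$ is an integral curve. Its preimage in $T$ is integral of dimension $d$ and contains $Y$. Hence $Y$ equals this preimage, which is isomorphic to $T_L\times Y'$.
\end{proof}

Corollary~\ref{cor:trop} rules out an existence theorem for all measures on these tropicalizations. It does not decide whether the particular Calabi--Yau measure considered in \cite[Theorem~E]{APW} is solvable on a given one.

\end{document}
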